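\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tq}{\widetilde q}
\newcommand{\tx}{\widetilde x}
\newcommand{\bG}{\mathbf G}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bc}{\mathbf c}
\newcommand{\bg}{\mathbf g}
\newcommand{\bPhi}{\boldsymbol\Phi}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

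\title{A Hardy--Ramanujan expansion for shifted stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A16, 05A17, 11P55, 11P82}
\keywords{unimodal sequences; shifted stacks; Circle Method; quantum modular forms; difference equations}

\begin{abstract}
Bringmann and Mahlburg found the asymptotic main term for the number of shifted stacks of size $n$, with or without summits. We extend their formulas to an expansion in Bessel functions over the roots of unity, with error $\exp(O(n^{1/4}))$. Each root of unity of even order contributes infinitely many oscillating, exponentially large terms, whose exponents involve the volume of the figure-eight knot complement. We show that the resulting series diverges and that the exponent $1/4$ is sharp for it. We also prove that shifted stacks have no formula of the classical Hardy--Ramanujan--Rademacher shape.
\end{abstract}

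\maketitle

\section{Introduction and statement of results}

Many enumeration functions for unimodal sequences can be computed to great accuracy by adding up one term for each root of unity, following Hardy and Ramanujan \cite{HR} and Rademacher \cite{Rad}. In this paper we determine what becomes of this principle for one of the oldest examples, whose generating function is not modular.

A {\it shifted stack} of size $n$ is a unimodal sequence of positive integers with sum $n$ that begins with $1$ and never rises by more than $1$. Such sequences describe piles of coins with a single peak. A {\it shifted stack with summit} has in addition one of its largest parts marked. The two enumeration functions are denoted by $h(n)$ and $hs(n)$. Thus the list
\[
121;\ 112;\ 1111
\]
shows that $h(4)=3$ and $hs(4)=6$. With $(x)_m=(x;q)_m:=\prod_{j=0}^{m-1}(1-xq^j)$, the generating functions are \cite{Aul,And84}
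\[
\mathscr H(q)=1+\sum_{m\ge1}\frac{q^{m(m+1)/2}(1-q^m)}{(q)_m^2},\qquad
\mathscr H_s(q)=\sum_{m\ge0}\frac{q^{m(m+1)/2}}{(q)_m^2}.
\]

The problem of estimating $h(n)$ comes from Temperley's work on crystal surfaces \cite{Tem}. After partial results of Auluck \cite{Aul} and Wright \cite{Wri}, Bringmann and Mahlburg \cite[Theorem 1.1]{BM} proved that
\begin{equation}\label{E:BM}
hs(n)\sim\phi\,h(n)\sim\frac{1}{2\sqrt2\,5^{3/4}n}\,e^{2\pi\sqrt{n/5}},\qquad \phi:=\frac{1+\sqrt5}{2}.
\end{equation}
To our knowledge this is still the most precise result on these coefficients. Table \ref{Tab} compares it with what is known for other kinds of stacks.

\begin{table}[ht]
\begin{tabular}{|l||l|l|}\hline
Objects & Precision & References\\ \hline\hline
Stacks & exact formula & Bringmann--Nazaroglu \cite{BN}\\ \hline
Receding stacks with summits & exact formula & Rademacher \cite{Rad}\\ \hline
Strict stacks & polynomial error & Rhoades \cite{Rho}\\ \hline
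Shifted stacks (with summits) & main term & Bringmann--Mahlburg \cite{BM}\\ \hline
\end{tabular}
\medskip
\caption{Earlier results, in the terminology of \cite{BM}.}\label{Tab}
\end{table}

More is known about the generating functions. The series $\mathscr H_s$ is example (C) in Ramanujan's last letter to Hardy \cite{Wat}. Its radial expansion at $q=1$ follows from work of McIntosh \cite{McI}, and Zhou \cite{Zhou} recently proved Ramanujan's claim that the expansion in the exponent does not terminate. Radial expansions at roots of unity of odd order follow from work of Garoufalidis and Zagier \cite{GZ1}. Such expansions have relative errors of polynomial size, so they cannot detect the contribution of any root of unity other than $1$ to the coefficients.

We now introduce the terms of our formula. Throughout, the pair $(b(n),\mathscr B)$ stands for either $(h(n),\mathscr H-1)$ or $(hs(n),\mathscr H_s)$, and $e(x):=e^{2\pi ix}$. To a reduced fraction $a/k$, with $a\overline a\equiv1\pmod k$, we attach the variables
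\begin{equation}\label{E:var}
q=e(a/k)e^{-z},\qquad w=\frac1{k^2z},\qquad \tq=e(-\overline a/k)e^{-4\pi^2w}.
\end{equation}
Let $v:=2\im\Li_2(e^{\pi i/3})=2.02988\ldots$, which is the hyperbolic volume of the figure-eight knot complement, and put
\[
V_k:=\frac{\pi^2}5\quad(k\text{ odd}),\qquad V_k:=-iv\quad(k\text{ even}).
\]
There are algebraic numbers $c_r(a,k)$, given explicitly by \eqref{E:Phi} below, such that
\[
\mathscr B(q)\sim\sqrt{\frac z{2\pi}}\,e^{V_kw}\sum_{r\ge0}\frac{c_r(a,k)}{w^r}\times
\begin{cases}1&(k\text{ odd},\ w\to+\infty),\\ \mathscr H_s(\tq)&(k\text{ even},\ w\to1+i\infty).\end{cases}
\]
We will see that $\widehat\Phi_{a,k}(p):=\sum_{r\ge0}c_r(a,k)p^r/r!$ converges for $|p|<2|V_k|$. For $-\pi\le\arg\alpha\le0$ let
\[
\cI_n(\alpha):=\Big(\frac\alpha n\Big)^{3/4}I_{3/2}\big(2\sqrt{\alpha n}\big)=\frac d{dn}\,\frac{\sinh(2\sqrt{\alpha n})}{\sqrt{\pi n}},
\]
where $I_\nu$ is the modified Bessel function, and define
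\begin{multline*}
W_k(m,n):=\frac1{\sqrt{2\pi}}\sum_{\substack{a\bmod k\\(a,k)=1}}e\Big(-\frac{an+\overline am}k\Big)
\bigg(c_0(a,k)\,\cI_n\Big(\frac{V_k-4\pi^2m}{k^2}\Big)\\
+\int_0^{V_k}\widehat\Phi_{a,k}'(p)\,\cI_n\Big(\frac{V_k-p-4\pi^2m}{k^2}\Big)dp\bigg).
\end{multline*}
The integral is along the straight segment. Our main result is the following.

\begin{theorem}\label{T:main}
There is an absolute constant $C$ such that, for all $n\ge1$ and $X\ge1$,
\begin{equation}\label{E:main}
b(n)=\sum_{\substack{k\text{ odd}\\k^2\le X}}W_k(0,n)+2\re\sum_{\substack{k\text{ even},\ m\ge0\\k^2(m+1)\le X}}hs(m)\,W_k(m,n)+R(n,X),
\end{equation}
where
\[
|R(n,X)|\le\exp\Big(C\big(\sqrt X+\sqrt{n/X}\big)\Big).
\]
In particular, the choice $X=\sqrt n$ gives $h(n)$ and $hs(n)$ with error $\exp(O(n^{1/4}))$.
\end{theorem}

\begin{remark*}
For a modular form, all but finitely many terms of the expansion at a cusp have a negative exponent and can be discarded. Here the exponents $-iv-4\pi^2m$ are not real, and every $m$ contributes. The weights in \eqref{E:main} are the numbers $hs(m)$ for both choices of $b$.
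\end{remark*}

The two largest terms already refine \eqref{E:BM} beyond all orders.

\begin{corollary}\label{C:two}
Let $\gamma=0$ if $b=hs$, and $\gamma=2\pi/3$ if $b=h$. As $n\to\infty$,
\begin{multline*}
b(n)=\frac1{\sqrt{2\pi}}\sum_{r\ge0}c_r(0,1)\Big(\frac\pi{\sqrt{5n}}\Big)^{r+\frac32}I_{r+\frac32}\Big(2\pi\sqrt{\frac n5}\Big)\\
+\frac{(-1)^n\sqrt v}{2\pi\,3^{1/4}n}\,e^{\sqrt{vn/2}}\Big(\cos\big(\sqrt{vn/2}+\gamma\big)+O\big(n^{-1/2}\big)\Big).
\end{multline*}
The series converges absolutely, and its tail $r\ge N$ is $O_N(n^{-1-N/2}e^{2\pi\sqrt{n/5}})$.
\end{corollary}

\begin{remark*}
Oscillating main terms governed by the dilogarithm were found for other $q$-series by Folsom, Males, Rolen and Storzer \cite{FMRS}; see also \cite{KKSW}. The related series $\sum(-1)^mq^{m(m+1)/2}/(q)_m^2$ is the $q$-series of the figure-eight knot \cite{GK,GZ2}, and corrections by powers of $\tq$ in its asymptotics were observed in \cite{GGM,GZ2}.
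\end{remark*}

In view of Table \ref{Tab}, one would like to let $X\to\infty$ and obtain an exact formula. Our second result shows that this is impossible, and that the bound in Theorem \ref{T:main} is sharp up to the value of $C$ when $X$ is at most a small multiple of $n$.

\begin{theorem}\label{T:sharp}
{\rm(i)} There is a constant $c>0$ with the following property. If $N$ is sufficiently large and $X\le cN$ is four times a squarefree integer, then
\[
\max_{N\le n\le2N}\big(|R(n,X-1)|+|R(n,X)|\big)\ge\exp\Big(c\big(\sqrt X+\sqrt{N/X}\big)\Big)\ge\exp\big(cN^{1/4}\big).
\]
{\rm(ii)} For every fixed $n\ge1$, the remainder $R(n,X)$ is unbounded as $X\to\infty$.
\end{theorem}

One might still hope for a different formula with a single term for each root of unity. Call a function $g$ {\it admissible} if for some $x_0$ and $B$ it is holomorphic and $O(e^{B\sqrt{|x|}})$ in the half-plane $\re x\ge x_0$. The formulas in the first three rows of Table \ref{Tab} are sums of terms $e(-an/k)g_{a,k}(n)$ with $g_{a,k}$ admissible, and for each $\delta>0$ finitely many of their terms give an error $O(e^{\delta\sqrt n})$. Our last result shows that for shifted stacks not even this much is possible.

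\begin{theorem}\label{T:no}
For any family of admissible functions $g_{a,k}$ there is a $\delta>0$ such that, for every $K$,
\[
b(n)-\sum_{k\le K}\sum_{\substack{a\bmod k\\(a,k)=1}}e\Big(-\frac{an}k\Big)g_{a,k}(n)\ne O\big(e^{\delta\sqrt n}\big).
\]
\end{theorem}

\begin{remark*}
Theorems \ref{T:sharp} and \ref{T:no} concern the series \eqref{E:main} and formulas of the classical shape. They do not exclude exact formulas of some other kind. We have not computed the constants $C$ and $c$.
\end{remark*}

In Section \ref{S:trans} we derive a matrix transformation law that takes the place of modularity. It reduces every root of unity to $q=\pm1$, and at these two points it gives a linear difference equation. Section \ref{S:fixed} computes the expansion at a fixed root of unity. Section \ref{S:principal} contains the main step, in which the difference equation turns that expansion into an approximation with an error of at most polynomial growth, uniformly in $k$. Theorem \ref{T:main} and Corollary \ref{C:two} are proved in Section \ref{S:circle}, and Theorems \ref{T:sharp} and \ref{T:no} in Section \ref{S:limits}. The letters $C$ and $c$ denote positive constants that may change from line to line.

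\section{A transformation law}\label{S:trans}

In this section we embed the generating functions in a two-variable series and find its behavior under $\tau\mapsto-1/\tau$. The method is the factorization of the Andersen--Kashaev state integral \cite{AK}, due to Garoufalidis and Kashaev \cite{GK} and developed further in \cite{GGM,GW,GZ2}. We include a proof of the form that we need.

\subsection{The two-variable series}
Put
\[
t_m(q):=\frac{q^{m(m+1)/2}}{(q)_m^2},\qquad G(x;q):=\sum_{m\ge0}t_m(q)x^m,
\]
so that $\mathscr H_s(q)=G(1;q)$ and $\mathscr H(q)-1=G(1;q)-G(q;q)$. By Euler's identities, $G(x;q)$ is the constant term in $t$ of $(-xq^{1/2}/t)_\infty/(q^{1/2}t)_\infty$. Taking $|t|=1$, we obtain for $|x|\le1$ and $|q|=e^{-\varepsilon}$
\begin{equation}\label{E:trivial}
\log|G(x;q)|\le2\sum_{l\ge1}\frac{e^{-l\varepsilon/2}}{l\,|1-q^l|}\le\frac{\pi^2}{3\varepsilon}.
\end{equation}

We also use the deformation
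\[
G_\alpha(x;q):=\sum_{m\ge0}\frac{q^{m(m+1)/2}(\alpha x)^m}{(\alpha q)_m^2}.
\]
Comparing coefficients of $x$, and suppressing $q$, we find
\begin{equation}\label{E:rec}
\alpha^{-1}G_\alpha(x/q)+\alpha G_\alpha(qx)=(2+x)G_\alpha(x)+\alpha^{-1}(1-\alpha)^2.
\end{equation}
Hence $D_\alpha(x):=G_\alpha(x)G(qx)-\alpha G_\alpha(qx)G(x)$ satisfies $D_1=0$ and $D_\alpha(x/q)=\alpha D_\alpha(x)+(1-\alpha)^2G(x)$. Its $\alpha$-derivative at $\alpha=1$ is therefore invariant under $x\mapsto qx$, and so equals its value at $x=0$. This gives
\begin{equation}\label{E:wr}
D_\alpha(x)=1-\alpha+O\big((1-\alpha)^2\big)\qquad(\alpha\to1).
\end{equation}

\subsection{The state integral}
For $|\arg\tau|<\pi/8$ and $-1-\re\tau<\re t<0$, Faddeev's quantum dilogarithm is
\begin{equation}\label{E:S}
S(t;\tau):=\exp\int_{\R+i0}\frac{e^{tx}}{(1-e^{-x})(1-e^{-\tau x})}\frac{dx}x.
\end{equation}
We recall its standard properties (\cite{Fad}, \cite[Appendix A]{AK}). It continues meromorphically, with poles only at $t=m\tau+l$ for integers $m,l\ge0$. The product $S(t;\tau)S(-1-\tau-t;\tau)\,e(t(t+1+\tau)/2\tau)$ is independent of $t$. If $\im\tau>0$, $q=e(\tau)$ and $\tq=e(-1/\tau)$, then
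\begin{equation}\label{E:Sprod}
S(t;\tau)=\frac{(qe(t);q)_\infty}{(e(t/\tau);\tq)_\infty}.
\end{equation}

Bending both halves of the contour in \eqref{E:S} upward by $\pi/3$ shows that $S\to1$ as $t\to\infty$ in the directions $\pi/4$ and $3\pi/4$, locally uniformly in $\tau$. Expanding the integrand in powers of $\tau$ gives, for fixed real $\beta$ and $\tau\to0$,
\begin{equation}\label{E:Sasy}
\log S(t+(\beta-1)\tau;\tau)\sim\sum_{s\ge0}\frac{B_s(\beta)}{s!}(2\pi i\tau)^{s-1}\Li_{2-s}(e(t)),
\end{equation}
uniformly on compact subsets of $-1<\re t<0$. Here the $B_s$ are the Bernoulli polynomials.

For complex $y$ define
\[
\varphi_y(t):=S(t;\tau)^2\,e\Big(\frac{t(t+1+\tau+2y)}{2\tau}\Big),\qquad Z(y):=\int\varphi_y(t)\,dt,
\]
where the path runs along a ray from $e^{\pi i/4}\infty$ to $-\frac12$, and then along a ray to $e^{-\pi i/4}\infty$. By the properties above the integrand has Gaussian decay on both rays. Thus $Z$ is holomorphic in $y$ and $\tau$ for $|\arg\tau|<\pi/8$. Let $\chi:=i\,e(-(\tau+\tau^{-1})/12)$.

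\begin{proposition}\label{P:trans}
Suppose that $0<\arg\tau<\pi/8$, $x=-e(y)$ and $\tx=-e(y/\tau)$. Then
\[
\begin{pmatrix}G(x;q)\\G(qx;q)\end{pmatrix}=\Omega\begin{pmatrix}G(\tx;\tq)\\G(\tq\tx;\tq)\end{pmatrix},\qquad
\Omega:=\frac1\chi\begin{pmatrix}-Z(y-1)&Z(y)\\-Z(y+\tau-1)&Z(y+\tau)\end{pmatrix},
\]
and $\det\Omega=\tau$.
\end{proposition}

\begin{proof}
Write $\alpha=e(\delta)$ and $\beta=e(-\delta/\tau)$. By \eqref{E:Sprod}, for all $m,l\in\Z$,
\[
\varphi_y(\delta+m\tau+l)=\varphi_y(\delta)\,\frac{q^{m(m+1)/2}(\alpha x)^m}{(\alpha q;q)_m^2}\,\frac{\tq^{\,l(l+1)/2}(\beta\tx)^l}{(\beta\tq;\tq)_l^2}.
\]
For $\delta$ in the period parallelogram centered at $0$ and bounded away from $0$, the modulus is at most $\exp(-c(|\tau|^2m|m|+l|l|)+C(|m|+|l|+1))$. Away from the poles this gives Gaussian decay in the whole wedge to the right of the path. Summing the residues in the wedge, we obtain
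\[
Z(y)=2\pi i\Res_{\delta=0}\varphi_y(\delta)G_\alpha(x;q)G_\beta(\tx;\tq).
\]
The transformation law of the eta function says that $\chi=\tau(q;q)_\infty^2/(\tq;\tq)_\infty^2$. Thus $\varphi_y(\delta)\sim\tau\chi/(2\pi i\delta)^2$ as $\delta\to0$. Since $\varphi_{y-1}(\delta)=\beta\varphi_y(\delta)$ and $\varphi_{y+\tau}(\delta)=\alpha\varphi_y(\delta)$, two applications of \eqref{E:wr} give
\begin{align*}
Z(y)G(\tq\tx;\tq)-Z(y-1)G(\tx;\tq)&=\chi\,G(x;q),\\
Z(y)G(qx;q)-Z(y+\tau)G(x;q)&=-\tau\chi\,G(\tx;\tq).
\end{align*}
The first identity, at $y$ and at $y+\tau$, is the matrix equation. Substituting it into the second gives $\det\Omega=\tau$.
\end{proof}

\subsection{Reduction to two roots of unity}
In the variables \eqref{E:var}, let
\[
\bY_{a,k}(w):=\sqrt{\frac{2\pi}z}\begin{pmatrix}G(1;q)\\G(q;q)\end{pmatrix}\qquad(\re w>0).
\]
We put $\bY:=\bY_{0,1}$ and $\omega:=1/\pi$ when dealing with odd $k$. For even $k$ we put $\bY:=\bY_{1,2}$ and $\omega:=1/(2\pi)$.

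\begin{lemma}\label{L:reduce}
There are absolute constants $R_0\ge2$ and $C$ such that, for $\re w>0$ and $|w|\ge R_0$,
\begin{equation}\label{E:diff}
\bY(w+i\omega)=U(w)\bY(w),\qquad \bY_{a,k}(w)=M(w)\bY(w+i\eta).
\end{equation}
Here $\eta=\eta_{a,k}\in[-1,1]$, and the matrices $U$, $U^{-1}$ and $M=M_{a,k}$ are holomorphic on $R_0\le|w|\le\infty$. They satisfy $\det U(\infty)=1$ and $|M(w)|\le e^{Ck}$. In each equation the variable $\tq$ is the same on both sides.
\end{lemma}

\begin{proof}
For a {\it type} $\lambda\in\{0,1\}^2$, read modulo $2$, let $\bG_\lambda(\tau)$ be the vector on the left of Proposition \ref{P:trans} with $y=(\lambda_1\tau+\lambda_2)/2$. The vector in $\bY_{a,k}$ has type $(0,1)$. We have two moves:
\[
\bG_{(\lambda_1,\lambda_2)}(\tau)=\bG_{(\lambda_1,\lambda_1+\lambda_2)}(\tau\pm1),\qquad
\bG_{(\lambda_1,\lambda_2)}(\tau)=\Omega_\lambda(\tau)\bG_{(\lambda_2,\lambda_1)}(-1/\tau).
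\]
The matrix $\Omega_\lambda$ is holomorphic for $|\arg(\pm\tau)|<\pi/8$, with determinant $\pm\tau$. Near the positive axis this follows from Proposition \ref{P:trans} and the case $\alpha=1$ of \eqref{E:rec}, whose transfer matrix has determinant $1$. Near the negative axis it follows from $\overline{\bG_\lambda(-\overline\tau)}=\bG_\lambda(\tau)$.

We move the fraction $a/k$ along with $\tau=a/k+i/(2\pi k^2w)$. A translation fixes $w$, and an inversion replaces $w$ by $w+i/(2\pi ak)$. Both moves preserve $\lambda_1a+\lambda_2k$ modulo $2$. They also preserve $\tq$, since $\tq=e(\sigma\tau)$ for any $\sigma\in\mathrm{SL}_2(\Z)$ that sends $a/k$ to $\infty$.

The map $\tau\mapsto1-1/(\tau+1)$ fixes $0$, adds $i/(2\pi)$ to $w$, and has a matrix of determinant $1$ at $\tau=0$. It interchanges the types $(0,1)$ and $(1,1)$, and it fixes the type $(1,0)$. Applying it twice gives the first equation in the odd case. In the even case we apply it once and conjugate by $\tau\mapsto-1/(\tau-2)$, which carries type $(1,0)$ at $0$ to type $(0,1)$ at $\frac12$.

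For the second equation, if $k\ge2$ we translate so that $k/2\le|a|<k$, invert, and repeat. The denominators decrease strictly, so we reach $0$ after fewer than $k$ inversions. At every stage $w$ has changed by at most $\frac1{2\pi}\sum_j\frac1{j(j+1)}=\frac1{2\pi}$. If $R_0$ is large, each inversion therefore takes place in a small fixed neighborhood of $\pm[\frac12,1]$, where $\Omega_\lambda$ is bounded. The final type has $\lambda_2\equiv k\pmod2$ and is not $(0,0)$. At most one of the two maps in the previous paragraph then leads to type $(0,1)$, at $0$ if $k$ is odd and at $\frac12$ if $k$ is even. The quotient of the factors $\sqrt{2\pi/z}$ is holomorphic at $w=\infty$ and is $O(k)$.
\end{proof}

\section{Asymptotic behavior at a fixed root of unity}\label{S:fixed}

We now define the numbers $c_r(a,k)$ and prove the expansion stated in the introduction, using Laplace's method. For odd $k$ the argument is close to those in \cite{McI,GZ1}. For even $k$ the summands have infinitely many peaks. We separate them in the way that is used for the Kashaev invariant in \cite[Section 8]{GZ3} and \cite{BD}. In this section $\zeta:=e(a/k)$ is fixed, and constants may depend on it.

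\subsection{The formal series}
Let $\kappa=0$ for odd $k$ and $\kappa=1$ for even $k$, and set
\[
f(u):=\frac{\pi^2}3-\frac{u^2}2-\kappa\pi iu-2\Li_2(e^{-u}),\qquad\text{so that}\quad f''(u)=-\coth\frac u2.
\]
For odd $k$ we have $f'(u)=-2\log(2\sinh\frac u2)$, and we put $u_0:=2\log\phi$. For even $k$ we have $f(-i\vartheta)=-2i\Cl_2(\vartheta)$ for $0<\vartheta<2\pi$. The Clausen function $\Cl_2(\vartheta)=\im\Li_2(e^{i\vartheta})$ has its unique maximum at $\pi/3$, and we put $u_0:=-\pi i/3$. In both cases $f'(u_0)=0$ and $f(u_0)=V_k$, where for odd $k$ we use $\Li_2(\phi^{-2})=\pi^2/15-\log^2\phi$. The number $\Delta:=-f''(u_0)$ equals $\sqrt5$ or $i\sqrt3$, respectively.

For $d$ modulo $k$ define the formal power series in $z$
\begin{multline*}
\psi_d(u):=e\Big(\frac{ad(d+1)+\kappa d}{2k}\Big)\\
\times\exp\bigg(-\frac u{2k}-\frac z{12}+2\sum_{j=1}^k\sum_{s\ge1}\frac{B_s(j/k)}{s!}(-kz)^{s-1}\Li_{2-s}\big(\zeta^{d+j}e^{-u/k}\big)\bigg).
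\end{multline*}
With $\mathfrak s(a,k)$ the Dedekind sum, define $\bPhi_{a,k}(w)=\sum_{r\ge0}\bc_r(a,k)w^{-r}$ by
\begin{equation}\label{E:Phi}
\bPhi_{a,k}(w):=\frac{e(\mathfrak s(a,k))}{\sqrt\Delta}\sum_{d\bmod k}\bigg\langle\binom1{\zeta^de^{-u/k}}\psi_d(u)\exp\Big(w\sum_{j\ge3}\frac{f^{(j)}(u_0)}{j!}(u-u_0)^j\Big)\bigg\rangle.
\end{equation}
The brackets mean that we expand in powers of $u-u_0$, replace $(u-u_0)^{2j}$ by $(2j-1)!!\,(\Delta w)^{-j}$, and drop the odd powers. The vectors $\bc_r(a,k)$ have algebraic entries. The number $c_r(a,k)$ is the first entry if $b=hs$, and the first entry minus the second if $b=h$. We pass from other boldface vectors to scalars by the same rule.

For $k=1$ we have $\psi_0(u)=(2\sinh\frac u2)^{-1}(1-\frac z{12}\coth\frac u2+\cdots)$, which gives
\[
\Phi_{0,1}=\frac1{5^{1/4}}\Big(1+\frac z{8\sqrt5}+\cdots\Big)\quad\text{and}\quad
\Phi_{0,1}=\frac1{5^{1/4}\phi}\Big(1-\Big(\frac1{10}+\frac3{8\sqrt5}\Big)z+\cdots\Big)
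\]
for $hs$ and $h$, respectively. For $k=2$ the values of $\psi_0$ and $\psi_1$ at $u=u_0$, $z=0$ are $e^{\pi i/12}/(1-e^{\pi i/6})$ and $-ie^{\pi i/12}/(1+e^{\pi i/6})$. With $\gamma$ as in Corollary \ref{C:two}, it follows that
\begin{equation}\label{E:c0}
c_0(1,2)=\sqrt2\,3^{-1/4}e^{i(\pi/4-\gamma)}.
\end{equation}

\subsection{The asymptotic expansion}
From now on we write $w=A+iT$.

\begin{proposition}\label{P:fixed}
Fix $N\ge1$. If $k$ is odd, $T$ is bounded and $A\to\infty$, then
\[
e^{-V_kw}\bY_{a,k}(w)=\sum_{r<N}\bc_r(a,k)w^{-r}+O(|w|^{-N}).
\]
If $k$ is even, $A>0$ is fixed and $T\to+\infty$, then
\[
e^{-V_kw}\bY_{a,k}(w)=\mathscr H_s(\tq)\sum_{r<N}\bc_r(a,k)w^{-r}+O(|w|^{-N}).
\]
\end{proposition}

\begin{proof}
We use the eta transformation \cite[Chapter 5]{And98} in the form
\begin{equation}\label{E:eta}
\frac{(\tq;\tq)_\infty^2}{(q;q)_\infty^2}=e(\mathfrak s(a,k))\frac{kz}{2\pi}\exp\Big(\frac{\pi^2w}3-\frac z{12}\Big).
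\end{equation}
First let $k$ be even, and choose $\overline a$ with $a\overline a\equiv1\pmod{2k}$. Put $\tau_1:=ikz/(2\pi)$, so that $\re\tau_1\asymp T^{-1}$ and $\im\tau_1\asymp T^{-2}$. To an index $m\ge0$ we attach
\[
l:=\lfloor m\re\tau_1\rfloor,\qquad\xi:=m\tau_1-l,\qquad u:=-2\pi i\xi,\qquad d:=m+\overline al.
\]
Then $q^m=\zeta^de^{-u/k}$.

We begin by discarding large $l$. Each function $x\mapsto\log|1-\zeta^je^{-xz}|$ has total variation $O((l+1)\log T)$ on $[1,m]$. Comparing sums with integrals in each residue class modulo $k$ gives
\[
\log|(q)_m|=\re\Big(w\big(\Li_2(e^{-kmz})-\tfrac{\pi^2}6\big)\Big)+O((l+1)\log T).
\]
By the maximum principle, $|\im\Li_2|\le v/2$ on the unit disk. Hence
\[
|t_m(q)|\le\exp\big(vT-cl^2+C(l+1)\log T\big).
\]
Since $|e^{V_kw}|=e^{vT}$, the terms with $l>\log^2T$ are negligible.

Now let $l\le1+\log^2T$. For $1\le j\le k$ choose $\nu_j\in\{l+1,\dots,l+k\}$ with $\nu_j\equiv-a(m+j)\pmod k$. Formula \eqref{E:Sprod} gives
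\[
(q^{m+j};q^k)_\infty=(\tq^{\,\nu_j};\tq^{\,k})_\infty\,S\Big(\frac{\xi+l-\nu_j}k+\Big(\frac jk-1\Big)\tau_1;\tau_1\Big).
\]
The products over $j$ of the two $q$-factorials are $(q;q)_\infty/(q;q)_m$ and $(\tq;\tq)_\infty/(\tq;\tq)_l$. Moreover, substituting $m\tau_1=l+\xi$ shows that
\[
\frac{q^{m(m+1)/2}}{\tq^{\,l(l+1)/2}}=e\Big(\frac{am(m+1)+2lm+l+m+\overline al(l+1)}{2k}\Big)\exp\Big(-\frac{wu^2}2-\pi iuw-\frac u{2k}\Big),
\]
and the integer in the numerator is congruent to $ad(d+1)+d$ modulo $2k$. Using \eqref{E:Sasy}, \eqref{E:eta} and $\sum_j\Li_2(\zeta^jx)=\Li_2(x^k)/k$, we conclude that
\begin{equation}\label{E:tm}
t_m(q)\sim t_l(\tq)\,e(\mathfrak s(a,k))\frac{kz}{2\pi}\,e^{wf(u)}\psi_d(u)
\end{equation}
to all orders in $z$, uniformly for $\frac1{12}\le\re\xi\le\frac{11}{12}$. In this range $\re u=O(T^{-1}\log^2T)$, and the nondegenerate maximum of $\Cl_2$ gives
\begin{equation}\label{E:gauss}
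\re\big(w(f(u)-V_k)\big)\le-c|w|\,|u-u_0|^2+O(1).
\end{equation}
Outside this range we have
\begin{equation}\label{E:ratio}
|t_m(q)/t_{m+k}(q)|=|2\sinh(u/2)|^2+o(1)<1.
\end{equation}
So each remaining term is bounded by a term with $\re\xi=\frac1{12}+O(T^{-1})$, which is exponentially small compared with $e^{vT}$.

Only the terms with $|u-u_0|\le|w|^{-2/5}$ now matter, and there we expand \eqref{E:tm} by Taylor's theorem. For fixed $l$ and $d$, the numbers $w(u-u_0)$ run through a coset $\beta+\Z$ with $\im\beta=O(l+1)$. By Poisson summation,
\[
\sum_{x\in\beta+\Z}\Big(\frac xw\Big)^je^{-\Delta x^2/(2w)}=\sqrt{\frac{2\pi w}\Delta}\,\big\langle(u-u_0)^j\big\rangle+O\big(e^{-c|w|}\big).
\]
Summing over $d$ produces \eqref{E:Phi}, and summing over $l$ produces $\sum_lt_l(\tq)=\mathscr H_s(\tq)$.

For odd $k$ take $l=0$, $d=m$ and $u=kmz$. When $\re u\ge\frac12$, we obtain \eqref{E:tm} from \eqref{E:eta} by expanding
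\[
\log(q^{m+j};q^k)_\infty=-\sum_{s\ge1}\frac{(\zeta^{d+j}e^{-u/k})^s\,e^{-jsz}}{s(1-e^{-ksz})}
\]
in powers of $z$. The bound \eqref{E:gauss} holds there because $\re f''\le-c$ and $\arg u=O(|w|^{-1})$. When $\re u<\frac12$, we have \eqref{E:ratio}. The last step is unchanged.
\end{proof}

Since $\bY_{a,k}(w)=\overline{\bY_{-a,k}(\overline w)}$, for even $k$ there is a second expansion as $T\to-\infty$. It has the exponent $-V_k$ and the series $\bPhi^*_{a,k}:=\sum_r\overline{\bc_r(-a,k)}\,w^{-r}$.

\section{Principal parts}\label{S:principal}

The error terms in Proposition \ref{P:fixed} are exponentially large for $\bY_{a,k}$. In this section we use the difference equation in \eqref{E:diff} to remove them. Write $V=V_k$, $U_\infty=U(\infty)$, and let $\bPhi=\sum\bc_rw^{-r}$ be the series belonging to $\bY$. Inserting Proposition \ref{P:fixed} into \eqref{E:diff} gives the formal identities
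\begin{equation}\label{E:formal}
e^{i\omega V}\bPhi(w+i\omega)=U(w)\bPhi(w),\qquad\bPhi_{a,k}(w)=e^{i\eta V}M(w)\bPhi(w+i\eta).
\end{equation}
For even $k$ they also hold for the starred series, with $-V$ in place of $V$. Since $\bc_0\ne0$ and $\det U_\infty=1$, the eigenvalues of $U_\infty$ are $e^{\pm i\omega V}$. These are $e^{\pm\pi i/5}$ in the odd case and $e^{\pm v/2\pi}$ in the even case.

\subsection{The Borel transform}
The next argument is standard in the theory of linear difference equations (cf.\ \cite{Bra}).

\begin{lemma}\label{L:borel}
The series $\widehat{\bPhi}(p):=\sum_r\bc_rp^r/r!$ converges for $|p|<2|V|$.
\end{lemma}

\begin{proof}
The map $w^{-r-1}\mapsto p^r/r!$ turns products into convolutions, and it turns the shift by $i\omega$ into multiplication by $e^{-i\omega p}$. Applied to the equation for $\bPhi(w)/w$, it gives
\[
\big(e^{i\omega(V-p)}-U_\infty\big)\widehat{\bPhi}=K*\widehat{\bPhi},
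\]
where the entire function $K$ is the image of $\frac w{w+i\omega}U(w)-U_\infty$. The inverse of the matrix on the left has only simple poles, located at $\{0,2V\}+\frac{2\pi}\omega\Z$. Hence $\widehat{\bPhi}=\Gamma(p)\,p^{-1}(K*\widehat{\bPhi})$ with $\Gamma$ holomorphic for $|p|<2|V|$. Now $p^{-1}(p^j*p^r)=\frac{j!\,r!}{(j+r+1)!}p^{j+r}$, and this coefficient is at most $\frac1{r+1}$. So for $\rho<2|V|$ and every $N$,
\[
\sum_{r\le N}\frac{|\bc_r|\rho^r}{r!}\le C_\rho\sum_{r\le N}\frac{|\bc_r|\rho^r}{(r+1)!}.
\]
The terms with $r\ge2C_\rho$ can be absorbed on the left, so the partial sums are bounded.
\end{proof}

For any formal series $\Phi=\sum c_rw^{-r}$ put $\|\Phi\|_\rho:=\sum|c_r|\rho^r/r!$ and $\|\Phi\|:=\|\Phi\|_{|V|}$. If $\|\Phi\|<\infty$, the {\it principal part} of $e^{Vw}\Phi(w)$ is the entire function
\begin{equation}\label{E:P}
P_\Phi(w):=\sum_{r\ge0}\frac{c_r}{w^r}\Big(e^{Vw}-\sum_{j<r}\frac{(Vw)^j}{j!}\Big)=c_0e^{Vw}+\int_0^V\widehat\Phi'(p)e^{(V-p)w}dp.
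\end{equation}
The integral shows that
\begin{equation}\label{E:Pbound}
|P_\Phi(w)|\le\|\Phi\|\max(1,|e^{Vw}|).
\end{equation}
By Watson's lemma, $e^{-Vw}P_\Phi(w)$ has the asymptotic expansion $\Phi(w)$ when $\re(Vw)\gg|w|\to\infty$.

\begin{lemma}\label{L:P}
Let $M$ be holomorphic with $|M|\le\mu$ on $R_0\le|w|\le\infty$. Let $|\eta|\le1$ and $\Psi(w):=e^{i\eta V}M(w)\Phi(w+i\eta)$. Then $\|\Psi\|_\rho\ll_\rho\mu\|\Phi\|_\rho$, and
\[
P_\Psi(w)-M(w)P_\Phi(w+i\eta)\ll\mu\|\Phi\|\qquad(|w|\ge R_0).
\]
\end{lemma}

\begin{proof}
The norm $\|\cdot\|_\rho$ is submultiplicative. Cauchy's estimate gives $\|M\|_\rho\le\mu e^{\rho R_0}$, and the binomial series gives $\|(w+i\eta)^{-r}\|_\rho\le e^\rho\|w^{-r}\|_\rho$. This proves the first claim. By \eqref{E:Pbound}, the second claim then holds on the circle $|w|=R_0$.

Suppose that $\Phi$ is a polynomial in $1/w$. Then $e^{Vw}\Phi-P_\Phi$ and $e^{Vw}\Psi-P_\Psi$ are holomorphic at infinity, and hence so is the difference in question. The claim follows from the maximum principle. The general case follows by truncating $\Phi$ and passing to the limit.
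\end{proof}

By \eqref{E:formal} and the two lemmas, $\widehat\Phi_{a,k}$ converges for $|p|<2|V_k|$, and
\begin{equation}\label{E:norm}
\|\bPhi_{a,k}\|\le e^{Ck}.
\end{equation}
Let $\bP_{a,k}$ be the principal part of $e^{Vw}\bPhi_{a,k}$. For even $k$, the principal part of $e^{-Vw}\bPhi^*_{a,k}$ is $\bP^*_{a,k}(w):=\overline{\bP_{-a,k}(\overline w)}$.

\subsection{Removing the error term}
We need a simple inequality of Gronwall type.

\begin{lemma}\label{L:gron}
Let $\lambda>1$ and $C>0$, and let $J$ be sufficiently large in terms of $\lambda$ and $C$. Suppose that $\mathcal E_j\ge0$ satisfies $\mathcal E_j=O_N(\lambda^jj^{-N})$ for every $N$, and
\[
\mathcal E_j\le K+C\sum_{l\ge J}\lambda^{-|l-j|}\,\frac{\mathcal E_l}l\qquad(j\ge J).
\]
Then $\mathcal E_j\le2K$ for $j\ge J$.
\end{lemma}

\begin{proof}
Fix $N\ge4C$ and put $\beta_j=\lambda^jj^{-N}$. For large $J$ this sequence increases on $j\ge J$, so
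\[
\sum_{l\ge J}\lambda^{-|l-j|}\frac{\beta_l}l\le\Big(\frac1N+\frac1J+\frac1{J(\lambda-1)}\Big)\beta_j.
\]
Hence for large $J$ the positive operator in the hypothesis maps $\beta$ to at most $\beta/2$. It also maps the constant $1$ to at most $1/2$. Iterating $s$ times gives $\mathcal E_j\le2K+O(2^{-s}\beta_j)$, and we let $s\to\infty$.
\end{proof}

\begin{proposition}\label{P:key}
Uniformly in $a/k$, $A=\re w>0$ and $|w|\ge R_0$, we have
\begin{align*}
\bY_{a,k}(w)&=\bP_{a,k}(w)+O\big(|w|^Ce^{Ck+C/A}\big)&&(k\text{ odd}),\\
\bY_{a,k}(w)&=\mathscr H_s(\tq)\big(\bP_{a,k}(w)+\bP^*_{a,k}(w)\big)+O\big(e^{Ck+C/A}\big)&&(k\text{ even}).
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{E:trivial} we have $|\mathscr H_s(\tq)|\le e^{C/A}$. In view of \eqref{E:diff}, \eqref{E:formal} and Lemma \ref{L:P}, it is therefore enough to treat $k=1$ and $k=2$, for $|w|\ge1$. Let $\bE(w)$ be the error in question. On bounded sets the estimate follows from \eqref{E:trivial}. For $|w|\ge R_0$, Lemma \ref{L:P} gives
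\begin{equation}\label{E:Ediff}
\bE(w+i\omega)=U(w)\bE(w)+O(e^{C/A}),
\end{equation}
and therefore
\begin{equation}\label{E:g}
\bg(w):=\bE(w+i\omega)-U_\infty\bE(w)\ll\frac{|\bE(w)|}{|w|}+e^{C/A}.
\end{equation}
We denote the components along the eigenvectors of $U_\infty$ by $E^\pm$ and $g^\pm$, so that $E^\pm(w+i\omega)=e^{\pm i\omega V}E^\pm(w)+g^\pm(w)$.

\smallskip
{\it The case $k=2$.} Put $\lambda=e^{v\omega}$ and $w_j=A+i(T_0+j\omega)$ with $0\le T_0\le\omega$. The function $\bP^*_{1,2}$ is bounded for $T\ge0$. Proposition \ref{P:fixed} and Watson's lemma thus show that $\bE(w_j)=O_{A,N}(\lambda^jj^{-N})$ for every $N$. We may consequently solve the two recursions as
\begin{align*}
E^+(w_j)&=-\sum_{l\ge j}\lambda^{j-l-1}g^+(w_l),\\
E^-(w_j)&=\lambda^{J-j}E^-(w_J)+\sum_{J\le l<j}\lambda^{l+1-j}g^-(w_l).
\end{align*}
By \eqref{E:g} and Lemma \ref{L:gron}, there is an absolute $J$ such that $\bE(w_j)\ll|\bE(w_J)|+e^{C/A}$ for $j\ge J$. Since $\bE(\overline w)=\overline{\bE(w)}$, this proves the estimate for bounded $A$. It also shows that $\mathcal M(A):=\sup_T|\bE(A+iT)|$ is finite for every $A$. For $A\ge R_0$ we may now let $J\to-\infty$ in the recursion. This gives $\mathcal M(A)\le C\mathcal M(A)/A+C$, so $\mathcal M(A)\le2C$ for large $A$.

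\smallskip
{\it The case $k=1$.} Put $\lambda=e^V$, and let $\mathcal E_j$ be the maximum of $|\bE|$ on $j\le A\le j+1$, $0\le T\le\omega$. As before, $\mathcal E_j=O_N(\lambda^jj^{-N})$. Set $V^+=V$, $V^-=2\pi^2-V$, and
\[
Q^\pm(x):=\frac{2\pi^2e^{V^\pm x}}{1-e^{2\pi^2x}}.
\]
Then $Q^\pm(x+i\omega)=e^{\pm i\omega V}Q^\pm(x)$, and $|Q^\pm(x)|\le2\pi^2e^{-V|\re x|}$ on the line $\im x=\omega/2$.

Let $A\ge J$ and $0\le T\le\omega$. Integrate $E^\pm(s)Q^\pm(w-s)$ around the half-strip $\re s\ge J-1$, $|\im(s-w)|\le\omega/2$. The only pole is $s=w$, with residue $E^\pm(w)$. The right end contributes nothing, because $\bE(s)=o(e^{V\re s})$. The two horizontal sides combine, and we obtain
\[
E^\pm(w)=O_J(1)-\frac{e^{\mp i\omega V}}{2\pi i}\int g^\pm(s)Q^\pm(w-s)\,ds,
\]
where the integral is along the lower side. On the part $l\le\re s\le l+1$ of that side, \eqref{E:Ediff} and \eqref{E:g} give $\bg(s)\ll\mathcal E_l/l+1$. Thus Lemma \ref{L:gron} applies, with $C$ absolute and $K$ depending on $J$. It shows that $\bE$ is bounded on $A\ge J$, $0\le T\le\omega$.

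Finally, choose a norm for which $U_\infty$ is an isometry. Then $|U(w)^{\pm1}|\le1+C/|w|$, so moving vertically by \eqref{E:Ediff} loses at most a factor $O(|w|^C)$. We start from the half-strip if $A\ge J$, and from $R_0\le|T|\le R_0+\omega$ if $A<J$.
\end{proof}

\section{The Circle Method and the proof of Theorem \ref{T:main}}\label{S:circle}

We now integrate Proposition \ref{P:key} over a circle. Write $q=e^{-\varepsilon}e(\theta)$. For each $a/k$ modulo $1$, the variables \eqref{E:var} are determined by $z=\varepsilon-2\pi i(\theta-a/k)$ with $|\theta-a/k|\le\frac12$. We write $w_{a,k}$ for the corresponding $w$.

\subsection{The minor arcs}

\begin{lemma}\label{L:minor}
Let $L\ge2$ and $L^{-3}\le\varepsilon\le1$. If $\theta$ is irrational and $|w_{a,k}|\le L$ for every $a/k$, then $|\mathscr B(q)|\le e^{CL}$.
\end{lemma}

\begin{proof}
Let $\|x\|$ be the distance from $x$ to $\Z$. Since $|1-q^l|\gg\min(1,l\varepsilon+\|l\theta\|)$, by \eqref{E:trivial} it suffices to prove that
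\[
\sum_{l\le L^6}\frac1{l(l\varepsilon+\|l\theta\|)}\ll L.
\]
Let $a_j/k_j$ be the convergents of $\theta$, and split the sum into the $O(\log L)$ ranges $k_j/2<l\le k_{j+1}/2$. If $k_j\nmid l$, then $\|l\theta\|\ge\frac12\|la_j/k_j\|$. Summing over blocks of length $k_j$ shows that these terms contribute $O(\log^2L)$ to each range. If $l=dk_j$, then $\|l\theta\|=l|\theta-a_j/k_j|$, and the term is $O(|w_{a_j,k_j}|/d^2)$.

Finally, $|\theta-a_j/k_j|>1/(2k_jk_{j+1})$, so $|w_{a_j,k_j}|\le\min(L,k_{j+1}/k_j)$. As $k_j<2L^6$, only $O(1)$ of the ratios $k_{j+1}/k_j$ exceed $\sqrt L$. The total is $O(L+\sqrt L\log L+\log^3L)$.
\end{proof}

\subsection{The major arcs}

\begin{proof}[Proof of Theorem \ref{T:main}]
The arguments $\alpha$ of $\cI_n$ that occur in \eqref{E:main} satisfy $\re\sqrt\alpha\ll1/(k\sqrt{m+1})$. By \eqref{E:norm} and $hs(m)\le e^{C\sqrt m}$, each term of \eqref{E:main} is therefore at most
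\[
\exp\Big(Ck+C\sqrt m+\frac{C\sqrt n}{k\sqrt{m+1}}\Big).
\]
So the terms with $\sqrt n<k^2(m+1)\le X$ contribute at most $e^{C\sqrt X}$. We may thus assume that $X\le\sqrt n$, and then also that $n$ is large. Put
\[
L:=\sqrt{n/X},\qquad\varepsilon:=\frac Ln=\frac1{LX},
\]
so that $X\le L^2$ and $\varepsilon\ge L^{-3}$. For $k^2\le X$ define
\[
\Pi_{a,k}(\theta):=\sqrt{\frac z{2\pi}}\times\begin{cases}P_{a,k}(w)&(k\text{ odd}),\\[2pt]
\displaystyle\sum_{k^2(m+1)\le X}hs(m)\,\tq^{\,m}\big(P_{a,k}(w)+P^*_{a,k}(w)\big)&(k\text{ even}).\end{cases}
\]
We claim that for all irrational $\theta$,
\begin{equation}\label{E:global}
\Big|\mathscr B(q)-\sum_{k^2\le X}\sum_a\Pi_{a,k}(\theta)\Big|\le e^{CL}.
\end{equation}

If $|w_{a,k}|\le L$, then $|\Pi_{a,k}|\le e^{CL}$ by \eqref{E:Pbound} and \eqref{E:norm}. By Lemma \ref{L:minor}, it remains to consider the case that $|w|>L$ for some $w=w_{a,k}$. Then $k^2<1/(L\varepsilon)=X$. There is only one such fraction, since two of them with denominators $k\le k'$ would give $2\pi/(kk')<2/(k^2L)$, and hence $k'>L\ge\sqrt X$. Moreover,
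\[
|w|\le L^3,\qquad A=k^2\varepsilon|w|^2=\frac{k^2|w|^2}{LX}\ge\frac1L.
\]
So the error in Proposition \ref{P:key} is at most $e^{CL}$. For even $k$, an index $m$ omitted from $\Pi_{a,k}$ satisfies $2m\ge m+1>X/k^2$, and so $2\pi^2mA\ge\pi^2|w|\ge v|w|$. The omitted terms are therefore bounded by $e^{Ck}\sum_mhs(m)e^{-2\pi^2mA}\le e^{CL}$. This proves \eqref{E:global}.

We multiply \eqref{E:global} by $q^{-n}$, which has modulus $e^L$, and integrate over $\theta$. The terms containing $P^*_{a,k}$ give the complex conjugates of those containing $P_{-a,k}$. By \eqref{E:P}, what remains are the integrals
\[
e\Big(-\frac{an+\overline am}k\Big)\frac1{2\pi i}\int_{\varepsilon-\pi i}^{\varepsilon+\pi i}z^{1/2}e^{\alpha/z+nz}dz,\qquad\alpha=\frac{V_k-p-4\pi^2m}{k^2}.
\]
Here $\re\alpha\le2$, $|\im\alpha|\le1$ and $|\alpha|\ll\sqrt n$. On the half-lines $z=x\pm\pi i$ with $x\le\varepsilon$, we have $\re(\alpha/z)\le C+|\alpha|\max(0,-x)$. Adding these half-lines therefore changes the integral by $O(e^L)$. Expanding $e^{\alpha/z}$ and using Hankel's formula, we evaluate the completed integral as
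\[
\frac d{dn}\frac{\cosh(2\sqrt{\alpha n})}{\sqrt{\pi n}}=\cI_n(\alpha)+O\big(1+|\alpha|^{1/2}\big).
\]
By \eqref{E:norm}, the errors from all $a$, $k$, $m$ and $p$ add up to at most $e^{CL}$.
\end{proof}

\subsection{The first two terms}
Put $\beta_m:=-iv-4\pi^2m$.

\begin{lemma}\label{L:W2}
Uniformly for $0\le m<n$,
\[
W_2(m,n)=\frac{(-1)^{m+n}c_0(1,2)\sqrt{\beta_m}}{4\sqrt2\,\pi n}\,e^{\sqrt{\beta_mn}}\bigg(1+O\Big(\sqrt{\frac{m+1}n}\Big)\bigg).
\]
\end{lemma}

\begin{proof}
We have
\[
\cI_n(\beta/4)=\frac{\sqrt{\beta n}\cosh\sqrt{\beta n}-\sinh\sqrt{\beta n}}{2\sqrt\pi\,n^{3/2}}.
\]
Since $\re\sqrt{\beta_m}\gg(m+1)^{-1/2}$, the term of $W_2$ that contains $c_0$ has the stated form. Differentiating in $t$ shows that $\re\sqrt{\beta_m+ivt}\le\re\sqrt{\beta_m}-ct/\sqrt{m+1}$ for $0\le t\le1$. The integral is therefore smaller by a factor $O(\int_0^1e^{-ct\sqrt{n/(m+1)}}dt)$.
\end{proof}

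\begin{proof}[Proof of Corollary \ref{C:two}]
Take $X$ to be a large constant in Theorem \ref{T:main}. The remainder and all terms other than $W_1(0,n)$ and $W_2(0,n)$ are then $O(e^{(2\pi/3)\sqrt{n/5}})$, and $2\pi/(3\sqrt5)<1<\sqrt{v/2}$. Lemma \ref{L:W2} and \eqref{E:c0} give the oscillating term.

Termwise integration of $\cI_n(\alpha)=\sum_j\alpha^{j+3/2}n^j/(j!\,\Gamma(j+\frac52))$ shows that for $r\ge1$ and $V=\pi^2/5$,
\[
\int_0^V\frac{p^{r-1}}{(r-1)!}\,\cI_n(V-p)\,dp=\Big(\frac Vn\Big)^{\frac r2+\frac34}I_{r+\frac32}\big(2\sqrt{Vn}\big).
\]
By Lemma \ref{L:borel}, the series in the corollary thus converges absolutely to $W_1(0,n)$. Its tail $r\ge N$ is $O_N(\int_0^Vp^{N-1}\cI_n(V-p)\,dp)$, which gives the last assertion.
\end{proof}

\section{Sharpness and the failure of exact formulas}\label{S:limits}

Both remaining theorems follow from the behavior at the single root of unity $q=-1$.

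\begin{proof}[Proof of Theorem \ref{T:sharp}]
If $X=4(m+1)$ with $m+1$ squarefree, then exactly one term of \eqref{E:main} enters at $X$, so
\begin{equation}\label{E:jump}
R(n,X-1)-R(n,X)=2\,hs(m)\re W_2(m,n).
\end{equation}
Recall from \eqref{E:BM} that $hs(m)\gg e^{\sqrt m}$.

(i) As $n$ runs from $N$ to $2N$, the phase $\im\sqrt{\beta_mn}$ moves in steps of size $O(\sqrt{X/N})$ through an interval of length $\gg\sqrt N$. If $X/N$ is small enough, Lemma \ref{L:W2} therefore provides an $n$ with
\[
|\re W_2(m,n)|\ge\tfrac12|W_2(m,n)|\gg N^{-1}e^{c\sqrt{N/X}}.
\]
The claim follows from \eqref{E:jump}. The factor $N^{-1}$ is absorbed because $\sqrt X+\sqrt{N/X}\ge N^{1/4}$.

(ii) Fix $n$, let $V=-iv$, and define for $\re\mu>0$
\[
\Theta(\mu):=c_0(1,2)\,\cI_n\Big(\frac{V-\mu}4\Big)+\int_0^V\widehat\Phi_{1,2}'(p)\,\cI_n\Big(\frac{V-p-\mu}4\Big)dp,
\]
using the branch $\sqrt{V-p-\mu}=-i\sqrt{\mu+p-V}$. The function $\Xi(\mu):=\Theta(\mu)+\overline{\Theta(\overline\mu)}$ is holomorphic, and $2\re W_2(m,n)=\pm\Xi(4\pi^2m)/\sqrt{2\pi}$.

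Now $\cI_n(\alpha)$ is $\alpha^{3/2}$ times an entire function that does not vanish at $0$. As $\mu\to V$, the second derivative of the first term of $\Theta$ is therefore unbounded. The second derivatives of the other three terms of $\Xi$ stay bounded. Hence $\Xi$ is not identically zero.

For large real $s$, expanding the square roots gives $\Xi(4\pi^2s^2)=\re(F(s)e(s\sqrt n))$ with $F$ meromorphic at infinity, and $F$ cannot vanish identically. The sequence $\sqrt{mn}$ is equidistributed modulo $1$, and the squarefree integers have positive density. So $|\Xi(4\pi^2m)|\ge\frac12|F(\sqrt m)|$ for infinitely many $m$ with $m+1$ squarefree, since this inequality holds on a set of density $\frac23$ and $\frac23+\frac6{\pi^2}>1$. For these $m$ the jumps \eqref{E:jump} are unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:no}]
Suppose that for every $\delta>0$ the difference is $O(e^{\delta\sqrt n})$ for some $K$. We may assume that $K\ge2$: if $K=1$ works for every $\delta$, we replace $g_{1,2}$ by $0$.

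Let $g$ be admissible and let $n_0>x_0$ be an integer. By the Abel--Plana formula,
\[
\sum_{n\ge n_0}g(n)e^{-nz}-\int_{n_0}^\infty g(x)e^{-xz}dx
\]
extends holomorphically to $|\im z|<2\pi$. Rotating the ray of integration continues the integral to $|\arg z|<\pi$. It also bounds the integral by $e^{O(1/|z|)}$ for $|\arg z|\le3\pi/4$ and $|z|\le1$. In particular, the generating functions of the terms with $k\ne2$ are bounded near $q=-1$. The generating function of the error is $O(e^{\delta^2/\re z})$ at $q=-e^{-z}$.

Since $g_{1,2}$ does not depend on $\delta$, we obtain a decomposition $Y_{1,2}=F_1+F_2$ with the following properties. The function $F_1$ is holomorphic and $O(e^{\sigma|w|})$ for $|\arg w|\le3\pi/4$, $|w|\ge1$, for some $\sigma>0$. The function $F_2$ is $O(e^{\delta|w|})$ as $w\to\infty$ in each closed subsector of $\re w>0$, for every $\delta>0$.

Consider the Laplace transform
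\[
\Lambda(p):=\int_{R_0}^\infty Y_{1,2}(w)e^{-pw}dw,
\]
initially for large $\re p$. Rotate the ray of integration counterclockwise, up to the angle $3\pi/4$ for $F_1$ and up to any angle below $\pi/2$ for $F_2$. This continues $\Lambda$ holomorphically to the region $\im p<0$, $|p|>2\sigma$, which contains $\beta_m$ for all large $m$.

On the other hand, Proposition \ref{P:key} gives $Y_{1,2}(w)\ll e^{v|T|}$ for $A\ge R_0$. So for $\im p<-v$ we may compute $\Lambda(p)$ along the vertical ray $w=R_0+iT$, $T\ge0$. On this ray Proposition \ref{P:fixed} gives
\[
Y_{1,2}(w)=c_0(1,2)\sum_{j\ge0}(-1)^jhs(j)e^{\beta_jw}+O\big(e^{vT}/|w|\big).
\]
It follows that
\[
\lim_{t\to0^+}t\,\Lambda(\beta_m-it)=i(-1)^mc_0(1,2)\,hs(m)\ne0
\]
for every $m$. Thus $\Lambda$ is singular at every $\beta_m$, which is a contradiction.
\end{proof}

\end{document}
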